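\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{c_{\mathrm B}}
\newcommand{\cv}{c_{\mathrm v}}
\newcommand{\cb}{\bar c}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\begin{center}
{\large\textbf{The limits set by a non-helical hypermagnetic field and chirality flips on the growth of helicity, vorticity, and matter-antimatter asymmetry}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

We determine how far the matter-antimatter asymmetries, the vorticity and the hypermagnetic field can feed one another before the electroweak phase transition, when the field has a uniform non-helical component $B_z$. We consider all smooth solutions of three-dimensional incompressible anomalous magnetohydrodynamics, turbulent or not, coupled to the Yukawa and sphaleron processes. We find two quantities that cannot increase without an external source. They are built from the chemical free energy $W$ and the energy $U$ of the fluctuating field and flow, and they involve $B_z$ and the reaction rates through one effective field $\beta$. Both are optimal: suitably driven exact solutions saturate the corresponding inequalities at all times. We apply them to three scenarios. In the first, an initial asymmetry amplifies any seed by at most $\exp(W_0/2\beta^2)$, and for weak seeds an exact solution reaches $81\%$ of this exponent. This fixes the critical value of $\beta$ to about ten percent. In the second, the asymmetry is pumped by a source. We obtain asymptotically sharp bounds on both the exponential and the saturated stage, and prove a suppression criterion recently inferred from estimates and simulations. In the third, the asymmetry produced by vorticity or by a helical field is bounded by a multiple of $U_0/\beta$. The insensitivity to $B_z$ found earlier for a single wave therefore ends at a calculable field strength.

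\section{Introduction}

Galaxies and clusters carry magnetic fields, and gamma-ray observations point to weak fields in the voids between them, which may be relics of the early Universe \cite{DN}. The Universe also carries a baryon asymmetry, $\eta_B\sim10^{-10}$, of unknown origin. Above the electroweak phase transition (EWPT) the two problems are linked. The Abelian anomaly exchanges fermion number with hypermagnetic helicity. The fermion asymmetries, in turn, drive currents along the field and along the vorticity, known as the chiral magnetic effect (CME) and the chiral vortical effect (CVE) \cite{Vil}.

The authors of Ref.\ \cite{JS} showed that a right-handed electron asymmetry makes long helical modes grow, which is now called the chiral plasma instability. The authors of Ref.\ \cite{GS} studied the reverse process within anomalous magnetohydrodynamics (AMHD). The turbulence that accompanies the instability, and the limit that conservation of total chirality puts on the field, were investigated in Refs.\ \cite{Rog,Bra}.

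The authors of Ref.\ \cite{ARRG} added a uniform non-helical component $B_z$ to a single Chern-Simons wave of the hypermagnetic and velocity fields. They integrated the resulting ordinary differential equations, without weak sphalerons, for $B_z$ up to $10^{22}$\,G. They found that helicity, vorticity and asymmetries can generate one another, and concluded that raising $B_z$ increases only the final vorticity. Linear waves on a uniform field at fixed chemical potential were analyzed in Refs.\ \cite{Rog,KM}. It is also known that such a field relaxes the chiral charge at a rate proportional to $B_z^2$ \cite{GS,FFS}.

The chirality flip processes compete with the instability as well. The authors of Refs.\ \cite{BS,DKMSY} estimated the asymmetry needed for growth by comparing the linear growth rate with the flip and expansion rates. More recently, the authors of Refs.\ \cite{Gur,SB} studied a plasma in which chirality is pumped by a source. In Ref.\ \cite{SB}, estimates and three-dimensional simulations led to a criterion for the complete suppression of the instability. The authors of Ref.\ \cite{Arm} followed the energy budget in a plasma at rest, and showed that part of the chiral energy ends up as heat.

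These thresholds and efficiencies come from chosen configurations, linear theory or simulations. They leave open whether another spectrum, or a turbulent flow, could do better. Here we address two questions for arbitrary fields and flows. First, what is the least chemical free energy needed to raise the energy of the fluctuations from one value to another? Second, how much chemical free energy can be recovered when they decay? Both have exact answers, given in Eq.\ (\ref{main}). The instantaneous efficiency that appears in them has the form found by Kedem and Caplan for linear energy converters \cite{KC}. To our knowledge, its extension to nonlinear AMHD, its integrated form and the resulting bounds are new.

In Sec.\ \ref{s2} we write the kinetic equations of the asymmetries and reduce all reaction rates to one equivalent field. In Sec.\ \ref{s3} we derive the two inequalities from the AMHD equations and show that they are optimal. In Sec.\ \ref{s4} we apply them to three scenarios, and in Sec.\ \ref{s5} we summarize. Appendix A treats inhomogeneous chemical potentials.

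\section{Fermion Number Violation and the Chemical Free Energy}\label{s2}

We use conformal time $\tau$ and comoving variables, with the scale factor $R$ normalized by $RT=1$. All quantities are then measured in powers of the temperature, and the expansion drops out of the equations. The fields are smooth and periodic in a box of arbitrary size, and $\av{\cdots}$ is the volume average. We omit the subscript $Y$ on the hypercharge fields. As in Ref.\ \cite{ARRG}, the chemical potentials are small and homogeneous.

The asymmetry density of the species $i$ is $n_i=\chi_i\mu_i$. Here $\chi_i=g_i/6$ for fermions, $\chi_i=g_i/3$ for the Higgs, and $g_i$ is the multiplicity. The kinetic equations have the standard form \cite{DEMY}
\begin{equation}\label{kin}
\frac{dn_i}{d\tau}=a_i\av{\vec E\cdot\vec B}-\sum_I\gamma_I\,r_{Ii}A_I+S_i,\qquad A_I=\sum_i r_{Ii}\mu_i .
\end{equation}
The reaction $I$ has the rate $\gamma_I(\tau)\ge0$, the stoichiometric coefficients $r_{Ii}$ and the affinity $A_I$. The $S_i$ are external sources. The anomaly coefficients are $a_i=\pm g_i\alpha_YY_i^2/4\pi$ for right- and left-handed fermions, with $Y_{e_R}=-2$, and $a_i=0$ for the Higgs. The same coefficients fix the CME coefficient,
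\begin{equation}
\cB=\sum_ia_i\mu_i .
\end{equation}

Let $\mu^{\rm eq}_i$ be any constant set of chemical potentials for which $\cB$ and all $A_I$ vanish. One may take $\mu_i^{\rm eq}=0$, but the best bounds follow from the equilibrium state with the given conserved charges. We define the chemical free energy and the power of the sources by
\begin{equation}
W=\frac12\sum_i\chi_i(\mu_i-\mu_i^{\rm eq})^2,\qquad P=\sum_i(\mu_i-\mu_i^{\rm eq})S_i .
\end{equation}
Equation (\ref{kin}) then gives
\begin{equation}\label{Wdot}
\frac{dW}{d\tau}=\cB\av{\vec E\cdot\vec B}-\sum_I\gamma_IA_I^2+P .
\end{equation}

Suppose that $\cB$ can be written as $\sum_Ix_IA_I$ with constant $x_I$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{Bf}
\sum_I\gamma_IA_I^2\ \ge\ \frac{\cB^2B_f^2}{\sigma},\qquad B_f^2\equiv\sigma\Big(\sum_I\frac{x_I^2}{\gamma_I}\Big)^{-1},
\end{equation}
where $\sigma$ is the hyperconductivity. If there is no such representation, we set $B_f=0$. This is the case in the model of Ref.\ \cite{ARRG}, which is Eq.\ (\ref{kin}) with three species and one reaction.

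In the Standard Model the representation exists. For the generation $j$, the Yukawa affinities are
\begin{equation}
A_{e_j}=\mu_{e_j}-\mu_{L_j}+\mu_H,\quad A_{u_j}=\mu_{u_j}-\mu_{Q_j}-\mu_H,\quad A_{d_j}=\mu_{d_j}-\mu_{Q_j}+\mu_H .
\end{equation}
The weak and strong sphalerons have $A_w=\sum_j(3\mu_{Q_j}+\mu_{L_j})$ and $A_s=\sum_j(A_{u_j}+A_{d_j})$. Substitution shows that
\begin{equation}
\begin{split}
\frac{\pi}{\alpha_Y}\cB&=\sum_j\Big(\mu_{e_j}-\frac12\mu_{L_j}+\frac43\mu_{u_j}+\frac13\mu_{d_j}-\frac16\mu_{Q_j}\Big)\\
&=\sum_j(A_{e_j}-A_{d_j})+\frac43A_s+\frac12A_w .
\end{split}
\end{equation}
Therefore
\begin{equation}
B_f^2=\frac{\pi^2\sigma}{\alpha_Y^2}\Big[\sum_j\Big(\frac1{\gamma_{e_j}}+\frac1{\gamma_{d_j}}\Big)+\frac{16}{9\gamma_s}+\frac1{4\gamma_w}\Big]^{-1}.
\end{equation}
The reactions add like resistances in series, and the electron Yukawa process dominates the sum. No reaction has been assumed to be in equilibrium.

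When all the other reactions are in equilibrium, a single slow charge remains. The equations then reduce to what we call the one-charge model,
\begin{equation}\label{one}
\frac{d\cB}{d\tau}=\lambda\av{\vec E\cdot\vec B}-\Gamma_f\cB+S,\qquad W=\frac{\cB^2}{2\lambda},\qquad P=\frac{\cB S}{\lambda},\qquad B_f^2=\frac{\sigma\Gamma_f}{\lambda},
\end{equation}
for which Eq.\ (\ref{Bf}) is an equality. In this model we take $\sigma$, $\lambda$ and $\Gamma_f$ to be constant. The susceptibilities of Ref.\ \cite{BS}, Eqs.\ (2.18)--(2.23), give
\begin{equation}\label{chi}
\cB=\frac{\alpha_Y}{\pi}\frac{4266}{481}\big(n_{e_R}-n_{e_R}^{\rm eq}\big),\qquad \lambda=\frac{4266}{481}\frac{\alpha_Y^2}{\pi^2},
\end{equation}
with $n^{\rm eq}_{e_R}=(185/711)\,n_{L_e-B/3}$ if the other two flavor charges vanish.

For illustration we shall use $\alpha_Y=0.01$, $\sigma=100$ and $\Gamma_f=1.4\times10^{-13}$, which corresponds to equilibration at $10^5$\,GeV. Then $B_f\simeq4\times10^{-4}$. With $1\,{\rm G}\simeq2\times10^{-20}\,{\rm GeV}^2$, this is $2\times10^{24}$\,G at $T=10$\,TeV.

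\section{Anomalous Magnetohydrodynamics}\label{s3}

For a neutral, incompressible and non-relativistic flow, with the displacement current neglected, the AMHD equations of Ref.\ \cite{ARRG} read in our variables
\begin{gather}
\partial_\tau\vec B=-\vec\nabla\times\vec E,\qquad \vec\nabla\cdot\vec B=\vec\nabla\cdot\vec v=0,\\
\vec J=\vec\nabla\times\vec B=\vec J_{\rm Ohm}+\cB\vec B+\cv\vec\omega,\qquad \vec J_{\rm Ohm}=\sigma(\vec E+\vec v\times\vec B),\\
w\,(\partial_\tau+\vec v\cdot\vec\nabla)\vec v=-\vec\nabla p+\vec J\times\vec B+w\nu\nabla^2\vec v .\label{NS}
\end{gather}
Here $\vec\omega=\vec\nabla\times\vec v$, $w=\rho+p$ is the constant enthalpy density, $\nu$ is the kinematic viscosity and $\cv(\tau)$ is the CVE coefficient. The mean field is constant in time, and we write
\begin{equation}
\vec B=B_z\hat z+\vec b,\qquad\av{\vec b}=0,\qquad U=\frac12\av{b^2+wv^2}.
\end{equation}
No form is assumed for $\vec b$ or $\vec v$. If $k_1$ is the lowest wave number present in $\vec b$, the helicity density of $\vec b$ is at most $2U/k_1$ in magnitude. For a single wave, $U$ bounds the vorticity as well.

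Let us first obtain the energy balance. We separate the mean Ohmic current from its fluctuation $\vec f$,
\begin{equation}
\vec J_{\rm Ohm}=-\cB B_z\hat z+\vec f,\qquad \vec f=\vec\nabla\times\vec b-\cB\vec b-\cv\vec\omega,\qquad\av{\vec f}=0 .
\end{equation}
Since $\vec E\cdot\vec B=\vec J_{\rm Ohm}\cdot\vec B/\sigma$, Eqs.\ (\ref{Wdot}) and (\ref{Bf}) give
\begin{equation}\label{W2}
\sigma\frac{dW}{d\tau}\le\cB\av{\vec f\cdot\vec b}-\cB^2(B_z^2+B_f^2)+\sigma P .
\end{equation}
The magnetic energy changes at the rate $-\av{\vec J\cdot\vec E}$, and the kinetic energy at the rate $-\av{\vec J\cdot(\vec v\times\vec B)}-w\nu\av{\omega^2}$. Adding the two and using $\vec J=\vec f+\cB\vec b+\cv\vec\omega$, we find
\begin{equation}\label{U1}
\sigma\frac{dU}{d\tau}=-\av{f^2}-\cB\av{\vec f\cdot\vec b}-\cv\av{\vec f\cdot\vec\omega}-\sigma w\nu\av{\omega^2}.
\end{equation}
Both the advection term and the Lorentz force have disappeared from this balance.

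The CVE term is controlled by the viscosity. We assume that $\cv^2\le4\epsilon\sigma w\nu$ for a constant $\epsilon<1$. In the model of Ref.\ \cite{ARRG}, where $|\mu_i|\lesssim0.1$, one can take $\epsilon\sim10^{-14}$. The last two terms of Eq.\ (\ref{U1}) then add up to at most $\epsilon\av{f^2}$, so that
\begin{equation}\label{U2}
\sigma\frac{dU}{d\tau}\le-(1-\epsilon)\av{f^2}-\cB\av{\vec f\cdot\vec b}.
\end{equation}
We define the effective field $\beta$ as any positive constant such that
\begin{equation}\label{beta}
\beta^2\le(1-\epsilon)(B_z^2+B_f^2)
\end{equation}
throughout the time interval considered. For constant rates and negligible CVE, $\beta^2=B_z^2+B_f^2$.

Now let $G(U)$ be a function with $\theta\equiv dG/dU>0$.\footnote{We take $U>0$. Equation (\ref{U2}) implies $dU/d\tau\le\cB^2U/[2\sigma(1-\epsilon)]$, so if $U$ ever vanishes it remains zero.} We add $\theta$ times Eq.\ (\ref{U2}) to Eq.\ (\ref{W2}). The terms containing $\vec f$ obey
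\begin{equation}\label{square}
-\theta(1-\epsilon)\av{f^2}-(\theta-1)\cB\av{\vec f\cdot\vec b}\ \le\ \frac{(\theta-1)^2\cB^2\av{b^2}}{4\theta(1-\epsilon)},
\end{equation}
as is seen by completing the square. Since $\av{b^2}\le2U$, we arrive at
\begin{equation}\label{master}
\frac{d}{d\tau}\big[W+G(U)\big]\le P-\frac{\cB^2}{\sigma(1-\epsilon)}\Big[\beta^2-\frac{(\theta-1)^2}{2\theta}\,U\Big].
\end{equation}
The last bracket is non-negative exactly when $\theta_-\le\theta\le\theta_+$, where
\begin{equation}\label{theta}
\theta_\pm=\frac{\BB\pm\beta}{\BB\mp\beta},\qquad\BB=\sqrt{\beta^2+2U}.
\end{equation}
The two limiting values can be integrated by using $dU=\BB\,d\BB$. This gives our main result. \emph{Every smooth solution of Eqs.\ (\ref{kin}) and (3.1)--(\ref{NS}) satisfies}
\begin{equation}\label{main}
\boxed{\ \frac{d}{d\tau}\big[W+G_\pm(U)\big]\le P,\qquad G_\pm(U)=U\pm2\beta(\BB-\beta)+2\beta^2\ln\frac{\BB\mp\beta}{2\beta}\ }
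\end{equation}
\emph{for both signs.} The result does not depend on the spectrum, the Reynolds numbers or the size of the box.

For $\beta\to0$, both inequalities reduce to the ordinary free-energy balance for $W+U$. For $\beta>0$ they are stronger. Free energy is converted in either direction with an efficiency of at most $\theta_-<1$. This is the Kedem-Caplan efficiency $(1-\sqrt{1-q^2})/(1+\sqrt{1-q^2})$ \cite{KC}, with the degree of coupling $q^2=2U/\BB^2$. The coupling vanishes with $U$, and this is why weak seeds are costly to amplify. Indeed, $\theta_+=1+\beta(\BB+\beta)/U\ge1+2\beta^2/U$ and $\theta_-=2U/(\BB+\beta)^2\le U/2\beta^2$. Integration gives
\begin{gather}
G_+(U)-G_+(U_0)\ge U-U_0+2\beta^2\ln\frac U{U_0}\qquad(U\ge U_0),\label{Gp}\\
0\le G_-(U)\le\frac{U^2}{4\beta^2}.\label{Gm}
\end{gather}

Let us now show that $G_\pm$ cannot be improved. We use the one-charge model with $\cv=0$ and $\beta^2=B_z^2+B_f^2$, and a Chern-Simons wave whose wave vector is perpendicular to the uniform field,
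\begin{equation}\label{wave}
\vec b=b(\tau)\,(0,\sin kx,\cos kx),\qquad\vec v=0 .
\end{equation}
Here $\vec\nabla\times\vec b=k\vec b$ and $\vec f=(k-\cB)\vec b$. The Lorentz force $kbB_z\sin kx\,\hat x$ is a gradient and is balanced by the pressure. Hence Eq.\ (\ref{wave}) is an exact nonlinear solution, provided that $U=b^2/2$ and $\cB$ obey
\begin{equation}\label{ode}
\frac{dU}{d\tau}=\frac{2k}{\sigma}(\cB-k)U,\qquad\frac{d\cB}{d\tau}=\frac\lambda\sigma\big[2(k-\cB)U-\beta^2\cB\big]+S .
\end{equation}
These equations imply the identity
\begin{equation}\label{first}
\frac{d}{d\tau}\Big[\beta^2\ln U+2U+\frac{2k\cB}{\lambda}\Big]=\frac{2kS}{\lambda}-\frac{2k^2\beta^2}{\sigma},
\end{equation}
which we shall use in Sec.\ \ref{s4}.

For this wave, every step leading to Eq.\ (\ref{master}) is an equality except Eq.\ (\ref{square}). That step also becomes an equality when $k=\cB(\theta+1)/2\theta$. For $\theta=\theta_\pm$ this condition, and the first of Eqs.\ (\ref{ode}), read
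\begin{equation}
\cB=k\Big(1\pm\frac\beta\BB\Big),\qquad\frac{dU}{d\tau}=\pm\frac{2k^2\beta}{\sigma\BB}\,U .
\end{equation}
We solve the second relation for $U(\tau)$, obtain $\cB(\tau)$ from the first, and define $S(\tau)$ by the second of Eqs.\ (\ref{ode}). Then Eq.\ (\ref{main}) holds with equality at all times. With the upper sign $U$ reaches any larger value in a finite time, and with the lower sign any smaller positive value.

The free energy spent in a process is $W_0-W+\int P\,d\tau$, where the subscript $0$ denotes initial values. We conclude that \emph{the least free energy needed to raise the energy from $U_0$ to $U_1$ is exactly $G_+(U_1)-G_+(U_0)$.} Likewise, the most that can be recovered by lowering it from $U_0$ to $U_1$ is exactly $G_-(U_0)-G_-(U_1)$.

There is also no better quantity of this kind without sources. Suppose that $F(W,U)$ has positive partial derivatives and never increases when $S=0$. At any point with $W,U>0$, put $\theta=F_U/F_W$ and take the wave with $k=\cB(\theta+1)/2\theta$ as the initial state. Its initial $dF/d\tau$ equals $F_W$ times the right-hand side of Eq.\ (\ref{master}) with $P=\epsilon=0$. Hence $\theta_-\le F_U/F_W\le\theta_+$, and the monotonicity of $F$ already follows from Eq.\ (\ref{main}).

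\section{Analytical Results}\label{s4}

We now apply these relations to three scenarios. In the one-charge model we write $\Gamma=\lambda\beta^2/\sigma$. For negligible CVE this is the total relaxation rate $\Gamma_f+\lambda B_z^2/\sigma$. The numbers quoted below are evaluations of our formulas.

\subsection{Generation of helicity and vorticity by an initial lepton asymmetry}

Let $P=0$. Since $W\ge0$, Eqs.\ (\ref{main}) and (\ref{Gp}) show that, whenever $U\ge U_0$,
\begin{equation}\label{gain1}
U-U_0+2\beta^2\ln\frac U{U_0}\le W_0 .
\end{equation}
In particular, at all times,
\begin{equation}\label{gain}
U\le U_0\,e^N,\qquad N=\frac{W_0}{2\beta^2}.
\end{equation}
The chirally imbalanced plasma is linearly unstable, but its total nonlinear amplification is finite. The final energy vanishes with the seed, and the maximal amplification tends to unity as $B_z$ grows.

Moreover, the choice $\theta=1$ in Eq.\ (\ref{master}) gives $\int\cB^2d\tau\le\sigma(W_0+U_0)/\beta^2$. The saturated state $\cB\simeq k$ of a single wave can therefore last only for a finite time if $B_z\ne0$.

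To see how close one can come to Eq.\ (\ref{gain1}), we take the wave (\ref{wave}) with $S=0$ and an initial value $\cB=c_0>k$. As long as $\cB>k$, Eq.\ (\ref{ode}) gives $d\cB/d\tau\le-\Gamma\cB$. Thus $\cB$ reaches $k$ at a time $\tau_*\le\Gamma^{-1}\ln(c_0/k)$. Integrating Eq.\ (\ref{first}) up to $\tau_*$ and using $c_0^2=2\lambda W_0$, we obtain for $U_*=U(\tau_*)$
\begin{equation}\label{lower}
2(U_*-U_0)+\beta^2\ln\frac{U_*}{U_0}\ge4h(k/c_0)\,W_0,\qquad h(y)=y(1-y)+y^2\ln y .
\end{equation}
The maximum of $h$ lies at the root $y\simeq0.285$ of $1-y+2y\ln y=0$. There $4h=2y(1-y)\equiv\kappa\simeq0.407$.

Equations (\ref{gain1}) and (\ref{lower}) locate the threshold for reaching a given energy $U_1>U_0$. With $L=\ln(U_1/U_0)$ and $\Delta U=U_1-U_0$,
\begin{equation}\label{thr}
\begin{split}
&\beta^2>\frac{W_0-\Delta U}{2L}:\qquad\ \ \text{no solution reaches }U_1,\\
&\beta^2\le\frac{\kappa W_0-2\Delta U}{L}:\qquad\text{the wave (\ref{wave}) with }k\simeq0.285\,c_0\text{ reaches }U_1 .
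\end{split}
\end{equation}
For $\Delta U\ll W_0$, the two values of $\beta$ differ by the factor $\sqrt{2\kappa}\simeq0.90$.

For monochromatic fields the upper bound can be sharpened. Suppose that $\cv=0$ and $\vec\nabla\times\vec b=k\vec b$ at all times, with any flow. The configuration of Ref.\ \cite{ARRG} has this property. Then Eq.\ (\ref{U1}) gives $\sigma\,dU/d\tau\le k(\cB-k)\av{b^2}$, so $U$ grows only while $\cB>k$. In the one-charge model, $\cB\le c_0e^{-\Gamma\tau}$ during this stage, and $\cB$ cannot cross $k$ upward afterwards. Integrating $d\ln U/d\tau\le2k(c_0e^{-\Gamma\tau}-k)/\sigma$ over the stage of growth, we find
\begin{equation}\label{mono}
\ln\frac U{U_0}\le\frac{4h(k/c_0)\,W_0}{\beta^2}\le\frac{2kc_0}{\sigma\Gamma}.
\end{equation}
Comparison with Eq.\ (\ref{lower}) shows that the first inequality is sharp as $U_0\to0$.

Let us compare with the first scenario of Ref.\ \cite{ARRG}. It starts at $T=10$\,TeV with $\eta_{e_R}=n_{e_R}/s=3.56\times10^{-4}$, where $s=w\simeq46.8$, and yields helical fields of order $10^{21}$\,G for all the seeds tried. In that model $B_f=0$, and $\mu_i^{\rm eq}=0$ gives $W_0=3n_{e_R}^2\simeq8.3\times10^{-4}$.

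Take an initial $B_z=5\times10^{25}$\,G, which carries about $10^{-6}$ of the energy of the plasma. Then $N\simeq4.2$, and the gain is below $70$ for every configuration. Initial velocity amplitudes of $10^{-7}$ and $10^{-14}$ give at most about $4\times10^{18}$\,G and $4\times10^{11}$\,G at the EWPT. This $B_z$ lies above the range scanned in Ref.\ \cite{ARRG}. There is thus no conflict with the numerical solutions given there, but their independence of $B_z$ and of the seed does not extend to such fields.

Once the weak sphalerons are included, $\beta$ is nonzero even for small $B_z$. For the same initial asymmetry, Eq.\ (\ref{chi}) gives $c_0\simeq3.5\times10^{-4}$. For the wave number $k=10^{-7}$ used in Ref.\ \cite{ARRG}, Eq.\ (\ref{mono}) then limits the gain to about $e^5$, whatever the value of $B_z$. For arbitrary spectra and $B_z=0$, the one-charge model gives
\begin{equation}\label{NSM}
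N=\frac{c_0^2}{4\sigma\Gamma_f}\simeq\Big(\frac{A_{e}}{2.4\times10^{-3}}\Big)^2,
\end{equation}
where $A_e=\pi c_0/\alpha_Y$ is the initial affinity of the electron Yukawa process. This agrees in magnitude with the linear estimates of Refs.\ \cite{BS,DKMSY}. Equation (\ref{gain}) shows that no turbulence or back-reaction can evade it.

\subsection{Generation of helicity and vorticity by a source of chirality}

Next we consider the one-charge model with $W_0=0$ and an arbitrary source $S(\tau)$. In Eq.\ (\ref{master}) we choose for $G$ the function $G_+$ with $\beta^2$ replaced by $\beta^2/2$. The bracket then equals $\beta^2/2$, and the right-hand side is at most
\begin{equation}
\frac{\cB S}{\lambda}-\frac{\beta^2\cB^2}{2\sigma}\le\frac{\sigma S^2}{2\lambda^2\beta^2}=\beta^2\frac{S^2}{2\sigma\Gamma^2}.
\end{equation}
If instead we choose $G=U$, the bracket equals $\beta^2$, and this upper limit is halved. We integrate both inequalities, using Eq.\ (\ref{Gp}) with $\beta^2/2$ in the first case. The result is
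\begin{equation}\label{pump}
U\le U_0\,e^{N_S},\qquad U\le U_0+\frac{\beta^2}{2}N_S,\qquad N_S=\int_0^\tau\frac{S^2}{2\sigma\Gamma^2}\,d\tau' .
\end{equation}

Both bounds are asymptotically sharp. To see this, take a constant $S>0$ and the wave (\ref{wave}) with $k=S/2\Gamma$. By Eq.\ (\ref{ode}), $d\cB/d\tau<0$ at $\cB=2k$, so $\cB\le2k$ at all times. Equation (\ref{first}) then gives
\begin{equation}
\ln\frac U{U_0}+\frac{2(U-U_0)}{\beta^2}=N_S-\frac{2k\cB}{\lambda\beta^2}\ \ge\ N_S\Big(1-\frac2{\Gamma\tau}\Big).
\end{equation}
For $\Gamma\tau\gg1$, this solution attains the exponent of the first bound while $U\ll\beta^2$. It attains the slope of the second bound as $\tau\to\infty$.

The authors of Ref.\ \cite{SB} considered $B_z=0$ and a constant source acting for a time $\tau_0$. With $\gamma_0=(S\tau_0)^2/4\sigma$, they found that the instability is completely suppressed if
\begin{equation}
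\Gamma_f>\frac{\gamma_0}{1+(\gamma_0\tau_0)^{1/2}} .
\end{equation}
In the same notation, $N_S=2\gamma_0/(\Gamma_f^2\tau_0)$. For slow pumping, $\gamma_0\tau_0\gg1$, their condition is $N_S<2$. For instantaneous pumping it is $N<1$, with $N=\gamma_0/\Gamma_f$ from Eq.\ (\ref{NSM}). Equations (\ref{gain}) and (\ref{pump}) thus prove both limits of their criterion for all initial fields and flows, and extend it to $B_z\neq0$. Their simulations allow the chemical potential to vary in space. Appendix A shows that our bounds hold unchanged for those equations.

\subsection{Production of matter-antimatter asymmetry by vorticity or a helical hypermagnetic field}

Finally, let all initial asymmetries and sources vanish, and let $U_0$ be divided in any way between the flow and the field. This covers the second and third scenarios of Ref.\ \cite{ARRG}. The lower sign in Eq.\ (\ref{main}), together with Eq.\ (\ref{Gm}), gives
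\begin{equation}\label{Wmax}
W\le G_-(U_0)\le\frac{U_0^2}{4\beta^2}.
\end{equation}
The $36$ quark states have baryon number $1/3$ and susceptibility $1/6$ each. The Cauchy-Schwarz inequality therefore gives $n_B^2\le(2/3)\,2W$, and at all times before the EWPT
\begin{equation}\label{etaB}
|\eta_B|\le\frac{U_0}{\sqrt3\,s\,\beta}.
\end{equation}
At fixed $U_0$, the largest possible asymmetry falls at least as fast as $1/B_z$.

This dependence on $U_0$ and $\beta$ is attained. Take the wave (\ref{wave}) with $2k^2=\lambda\beta^2$ and $S=0$. To first order in $U_0/\beta^2$, Eq.\ (\ref{ode}) gives $U=U_0e^{-\Gamma\tau}$ and $\cB=(2\lambda kU_0/\sigma)\,\tau e^{-\Gamma\tau}$. At $\tau=1/\Gamma$ we have $W=U_0^2/e^2\beta^2$, so $\cB$ reaches the fraction $2/e$ of the value allowed by Eq.\ (\ref{Wmax}).

As an example, two helical components of $10^{23}$\,G at $10$\,TeV have $U_0=4\times10^{-10}$. For $B_z=10^{17}$\,G they produce asymmetries of order $10^{-7}$ in Ref.\ \cite{ARRG}. For $B_z=10^{24}$\,G, Eq.\ (\ref{etaB}) restricts every configuration of the same energy to $|\eta_B|\le2.5\times10^{-8}$.

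\section{Conclusion}\label{s5}

We have studied the exchange of free energy between the fermion asymmetries, the hypermagnetic field and the flow, without choosing a configuration. The non-helical component $B_z$ and the Standard Model reactions act through the single combination $\beta^2\simeq B_z^2+B_f^2$. The two inequalities (\ref{main}) hold for all smooth solutions. They give the exact minimal cost of amplification and the exact maximal yield of decay.

In the first scenario, an initial asymmetry amplifies a seed by at most $\exp(W_0/2\beta^2)$. The field $B_z$, which seeds helicity from vorticity when it is weak, prevents their growth above the threshold (\ref{thr}). For weak seeds without sources, we have placed the best coefficient of $W_0/\beta^2$ in the exponent between $0.407$ and $1/2$. We have not determined whether turbulent transfer between modes can raise it above the monochromatic value $0.407$.

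In the second scenario, the bounds (\ref{pump}) on a pumped plasma are asymptotically sharp in both the exponential and the saturated stage. They turn the suppression criterion of Ref.\ \cite{SB} into a statement about all solutions.

In the third scenario, the asymmetry produced by vorticity or by a helical field is at most of order $U_0/s\beta$.

These results are statements about the deterministic AMHD equations. They include neither continuous forcing by thermal noise nor the conversion of hypermagnetic helicity during the EWPT. They also treat $B_z$ as exactly uniform, and they limit the helicity only through the energy and the lowest wave number.

\appendix
\section{Inhomogeneous Chemical Potential}

Here we let the CME coefficient of the one-charge model depend on position, as in Refs.\ \cite{Rog,SB}. We set $\cv=0$ and replace Eq.\ (\ref{one}) by
\begin{equation}
(\partial_\tau+\vec v\cdot\vec\nabla)\cB=D\nabla^2\cB+\lambda\vec E\cdot\vec B-\Gamma_f\cB+S(\tau),\qquad D\ge0 .
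\end{equation}
We write $\cB=\cb+\delta$ with $\av\delta=0$, and count the fluctuation $\delta$ as a part of $U$:
\begin{equation}
W=\frac{\cb^2}{2\lambda},\qquad P=\frac{\cb S}{\lambda},\qquad U=\frac12\Big\langle b^2+wv^2+\frac{\delta^2}{\lambda}\Big\rangle,\qquad\beta^2=B_z^2+B_f^2 .
\end{equation}
Now $\vec J_{\rm Ohm}=-\cb B_z\hat z+\vec f$, with $\vec f=\vec\nabla\times\vec b-\cb\,\vec b-\delta\vec B$. The mean $\av{f_z}=-\av{\delta\,b_z}$ no longer vanishes.

The quantity $\av{\delta^2}/2\lambda$ changes at a rate of at most $\av{\delta\,\vec J_{\rm Ohm}\cdot\vec B}/\sigma$. Therefore $\sigma\,dU/d\tau\le-\av{(\vec J-\delta\vec B)\cdot\vec J_{\rm Ohm}}$, where $\vec J-\delta\vec B=\vec f+\cb\,\vec b$. We obtain
\begin{equation}\label{inh}
\begin{split}
\sigma\frac{dU}{d\tau}&\le-\av{f^2}-\cb\av{\vec f\cdot\vec b}-\cb B_z\av{\delta\,b_z},\\
\frac\sigma\lambda\frac{d\cb}{d\tau}&=\av{\vec f\cdot\vec b}-B_z\av{\delta\,b_z}-\beta^2\cb+\frac{\sigma S}{\lambda}.
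\end{split}
\end{equation}
For $B_z=0$ these reproduce Eqs.\ (\ref{W2}) and (\ref{U2}). Equations (\ref{main}), (\ref{gain1}), (\ref{pump}) and (\ref{Wmax}) then hold without any change.

For $B_z\ne0$ we take $S=0$ and introduce
\begin{equation}
t=\Gamma\tau,\quad u=\frac U{\beta^2},\quad\xi=\frac{\cb}{\sqrt\lambda\,\beta},\quad\vec\phi=\frac{\vec f}{\sqrt\lambda\,\beta^2},\quad\vec\psi=\frac{\vec b}{\beta},\quad m=\frac{B_z\av{\delta\,b_z}}{\sqrt\lambda\,\beta^3}.
\end{equation}
With a dot for $d/dt$, Eq.\ (\ref{inh}) becomes
\begin{equation}\label{dimless}
\dot u\le-\av{\phi^2}-\xi\av{\vec\phi\cdot\vec\psi}-\xi m,\qquad\dot\xi=\av{\vec\phi\cdot\vec\psi}-m-\xi .
\end{equation}
Since $|B_z|\le\beta$, we have $|m|\le u$ and $m^2\le\av{\phi_z}^2\le\av{\phi^2}$. Also $\av{\psi^2}\le2u$. It follows that
\begin{equation}\label{tot}
\frac d{dt}\Big(u+\frac{\xi^2}2\Big)\le-(\xi+m)^2\le0 .
\end{equation}
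These relations are invariant under a joint change of sign of $\xi$, $\vec\phi$ and $m$, so we may take $\xi_0\ge0$.

Consider $\Lambda=\ln u+\xi^2/4+2\xi$, and put $g=\xi/2+2$. In the region $u\le1$, $\xi\ge4u$ we have $0\le gu\le\xi$. Completing the square in $\vec\phi$ gives
\begin{equation}
\dot\Lambda\le\frac{(\xi-gu)^2\av{\psi^2}}{4u^2}\,u+\frac{(\xi+gu)|m|}{u}-g\xi\le\frac{\xi^2}2+2\xi-g\xi=0 .
\end{equation}
Suppose that $M\equiv u_0\exp(\xi_0^2/4+2\xi_0)<1$. Then $u\le M$ up to the first time at which $\xi\le4u$. At that time $0\le\xi\le4M$, so Eq.\ (\ref{tot}) gives $u\le M+8M^2$ from then on. Since $\xi_0^2=4N$, we conclude that
\begin{equation}
U\le(1+8M)\,U_0\,e^{N+4\sqrt N}\qquad\text{whenever}\qquad M=\frac{U_0}{\beta^2}\,e^{N+4\sqrt N}<1 .
\end{equation}
The leading exponent in Eq.\ (\ref{gain}) is therefore unchanged.

Finally, let $\xi_0=0$. Equation (\ref{tot}) gives $u\le u_0$ and $\xi^2\le2u_0$. For $\xi\ge0$, Eq.\ (\ref{dimless}) yields
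\begin{equation}
\dot\xi+\dot u\le\frac{(1-\xi)^2}2\,u+(1+\xi)u-\xi\le u_0\Big(\frac32+u_0\Big)-\xi .
\end{equation}
The right-hand side is negative whenever $\xi+u>u_0(5/2+u_0)$, so $\xi+u$ never exceeds this value. The same argument applies to $-\xi$. Hence
\begin{equation}
|\cb|\le\frac{\sqrt\lambda\,U_0}{\beta}\Big(\frac52+\frac{U_0}{\beta^2}\Big),
\end{equation}
and the suppression of the generated asymmetry by $1/B_z$ also survives.

\end{document}
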